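\documentclass[a4paper,USenglish,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\td}{\ensuremath{\textsf{td}}}
\newcommand{\gtd}{\ensuremath{\textsf{gtd}}}
\newcommand{\CH}{\ensuremath{\textsf{CH}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Weak $\eps$-nets of size $\eps^{-\Theta(\sqrt d)}$ at polynomial precision,\\ and the depth of multiple centerpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A centerpoint of a point set in $\R^d$ lies in every convex set that contains more than a $\frac{d}{d+1}$-fraction of the points.
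To meet all convex sets containing an $\eps$-fraction, one needs several representatives, called a weak $\eps$-net.
How many?
The published upper bounds have the form $\eps^{-d+O(1)}$, while a recent construction of Bhore, Browne and Zheng requires $\eps^{-\Omega(\sqrt d)}$ points.

We show that $\sqrt d$ is the correct order of the exponent at polynomial precision.
Every subset of the grid $\{0,\ldots,R\}^d$ has a weak $\eps$-net of size $2^{O(\sqrt{d\log(2dR)\log(1/\eps)})}$.
In fixed dimension and for $R\le\eps^{-b}$, the size is $O(\eps^{-\sqrt{2bd}-1})$.
The same bounds hold for every distribution on the unit cube if the net only has to come within distance $1/R$ of each heavy convex set.
The net is a random sample of averages of a few data points.
In both settings, the first bound is optimal up to the absolute constant in the exponent whenever $d\ge9$, $R\ge d^8$ and $R^{-d}\le\eps\le1/R$.
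We further show, with no assumption on precision, that the best generalized Tukey depth that can be guaranteed for $k\ge d^2$ points is $\Theta(\frac1k\min\{1,\frac{\log k}{d}\})$.
For all $k\geq 2$, the bound $\frac1{kd+1}$ of Pilz and Schnider is within a factor $O(\log k)$ of the truth.
\end{abstract}

\section{Introduction}
A common way to summarize a large data set is to replace it by a few representative points.
On the line, one takes the median or a list of quantiles.
In $\R^d$, the role of the median is played by a point of high depth.
We model the data by a \emph{distribution} $\mu$, that is, a Borel probability measure on $\R^d$, and we identify a finite point set with the uniform distribution on it.
The \emph{Tukey depth} of a point $q$ is
\[
\td_\mu(q)=\inf\{\mu(h) : h \text{ is a closed halfspace containing } q\}\enspace ,
\]
and by the centerpoint theorem some point has depth at least $\frac1{d+1}$.

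This theorem can be read in two ways.
It says that a convex set of large mass must contain the representative, and it says that a halfspace containing the representative must have large mass.
For several representatives, the two readings lead to different problems.

The first reading leads to weak nets.
A finite set $W\subset\R^d$ is a \emph{weak $\eps$-net} for $\mu$ if it meets every (measurable) convex set $C$ with $\mu(C)\ge\eps$.
Finding the size of such nets is a central problem of combinatorial geometry~\cite{akmm}.
In fixed dimension, the exponent of $1/\eps$ in the best published upper bound is $d-O(1)$~\cite{rubin_high}, and in the best published lower bound it is $\sqrt{d/2}+O(1)$~\cite{bbz}.
Our main result is an upper bound with exponent $O(\sqrt d)$ for data whose coordinates are integers with $O(\log\frac1\eps)$ bits.
Throughout, $\log$ is the binary logarithm, and implied constants are absolute unless a subscript says otherwise.

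\begin{restatable}{theorem}{GridThm}\label{thm:grid}
Let $d,R\ge1$ be integers and let $0<\eps\le\frac12$.
Every distribution on $\{0,\ldots,R\}^d$ has a weak $\eps$-net of size at most
\[
2^{O\left(\sqrt{d\,\log(2dR)\,\log(1/\eps)}\right)}\enspace .
\]
If $R\le\eps^{-b}$ for some $b>0$, then it has a weak $\eps$-net of size $O_{b,d}\bigl(\eps^{-\sqrt{2bd}-1}\bigr)$.
\end{restatable}

Nothing is assumed about how the data lie in the grid; they may be sparse, degenerate or in convex position.
The assumption on the input can also be traded for a small error in the output.
We call $W$ a weak $\eps$-net \emph{with tolerance $\rho$} if every convex set $C$ with $\mu(C)\ge\eps$ contains a point at $\ell_\infty$-distance at most $\rho$ from $W$.

\begin{restatable}{theorem}{TolThm}\label{thm:tolerance}
Let $d,R,\eps$ be as in Theorem~\ref{thm:grid}.
Every distribution on $[0,1]^d$ has a weak $\eps$-net with tolerance $1/R$ whose size satisfies the bounds of Theorem~\ref{thm:grid}.
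\end{restatable}

The dependence on all three parameters is the correct one.

\begin{restatable}{theorem}{TightThm}\label{thm:tight}
Let $d\ge9$ and $R\ge d^8$ be integers and let $R^{-d}\le\eps\le1/R$.
There is a set $P\subset\{0,\ldots,R\}^d$ for which every weak $\eps$-net has size at least
\[
2^{\Omega\left(\sqrt{d\,\log R\,\log(1/\eps)}\right)}\enspace .
\]
For a scaled copy of $P$ in $[0,1]^d$, the same holds for weak $\eps$-nets with tolerance $1/R$.
\end{restatable}

Thus, for each constant $b\ge1$, the worst-case exponent for grids of side $\eps^{-b}$ is $\Theta_b(\sqrt d)$.
Theorem~\ref{thm:grid} also applies when $\eps$ is constant and the dimension grows.
For $R=d^{O(1)}$ it gives nets of size $2^{O(\sqrt{d\log d})}$, and we will see that $2^{\Omega(\sqrt d)}$ points can be necessary already on $\{0,1\}^d$.
We stress that we do not obtain a new bound for exact weak nets of point sets with unrestricted real coordinates.

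The second reading of the centerpoint theorem was pursued by Pilz and Schnider~\cite{ps}.
They define the \emph{generalized Tukey depth} of a multiset $Q$ as
\[
\gtd_\mu(Q)=\inf\left\{\frac{\mu(h)}{|h\cap Q|} : h\text{ is a closed halfspace meeting } Q\right\}\enspace .
\]
Let $g(k,d)=\inf_\mu\sup_{|Q|=k}\gtd_\mu(Q)$, where $\mu$ ranges over all distributions on $\R^d$.
Trivially $g(k,d)\le\frac1k$.
Pilz and Schnider proved $g(k,d)\ge\frac1{kd+1}$, and they expected that their bounds could be improved significantly in higher dimensions.
For the generalized Tukey depth, the possible gain turns out to be logarithmic in $k$.

\begin{restatable}{theorem}{DepthThm}\label{thm:gtd}
For all $d\ge1$ and $k\ge2$ we have $g(k,d)\le\frac{6\ln k}{kd}$.
For $k\ge2d$ we have
\[
g(k,d)=\Omega\left(\frac1k\min\left\{1,\frac{\log(k/d)}{d}\right\}\right)\enspace .
\]
In particular, $g(k,d)=\Theta\bigl(\frac1k\min\{1,\frac{\log k}d\}\bigr)$ for $d\ge2$ and $k\ge d^2$.
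\end{restatable}

So the number of points needed to come within a constant factor of the trivial bound $\frac1k$ is exponential in $d$.

\subparagraph*{Related work}
Weak nets go back to Haussler and Welzl~\cite{hw}.
Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{abfk} showed that for convex sets their size can be bounded in terms of $\eps$ and $d$, a fact that is a key step in the proof of the $(p,q)$-theorem~\cite{ak}.
Chazelle et al.~\cite{chazelle} obtained the bound $\eps^{-d}$ up to logarithmic factors.
Rubin lowered the exponent to any number above $\frac32$ in the plane~\cite{rubin_plane}, and to below $d-\frac12$ for $d\ge4$~\cite{rubin_high}.
We are not aware of an earlier bound with exponent $o(d)$ in the setting of Theorem~\ref{thm:grid} or Theorem~\ref{thm:tolerance} with $R\ge1/\eps$.
Variants in which heavier convex sets must contain more representatives are studied in~\cite{bs,bn}.

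For many years, the best lower bounds were $\Omega_d(\frac1\eps\log^{d-1}\frac1\eps)$ in fixed dimension~\cite{bmn} and $2^{\Omega(\sqrt d)}$ for constant $\eps$~\cite{matousek_high}.
Bhore, Browne and Zheng~\cite{bbz} recently reached the exponent $\sqrt{d/2}+O(1)$ by applying a quadratic lift to a grid with many rich hyperplanes.
They remark that they see no way to avoid the quadratic increase of the dimension.
After scaling, their point sets have integer coordinates of size $O_d(\eps^{-7})$, and Theorem~\ref{thm:grid} shows that at such a precision the increase cannot be avoided.
The set in Theorem~\ref{thm:tight} is a product of copies of their construction.

The upper bound closest in spirit to ours is due to Adiprasito, B\'ar\'any, Mustafa and Terpai~\cite{abmt}.
Using averages of $t$ data points, they obtain a set of size $(t/\eps)^t$ that comes within Euclidean distance $O(1/\sqrt t)$ times the diameter of every heavy convex set.
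Their bound is independent of $d$, but the exponent is polynomial in the inverse of the tolerance.
We also use averages, for a different reason: on a grid many averages coincide, and this forces them to be deep.
To exploit the coincidences, we adapt the passage to a spread link from proofs of the sunflower lemma (see, e.g.,~\cite{alwz}).
That iterated sumsets in a bounded ambient set cannot keep growing quickly is a familiar principle, used for instance in~\cite{blr}.
The product distributions in Observation~\ref{obs:cube} and Section~\ref{sec:gtd} are modeled on the hard instances for set disjointness in~\cite{bfs}.
The lower bound in Theorem~\ref{thm:gtd} combines duality, as in~\cite{ak}, with the lexicographic argument from the standard proof of the fractional Helly theorem~\cite[Section~8.1]{matousek_book}.

\section{From depth to nets}
\label{sec:rounding}

In this section and the next, $\mu$ is a distribution with finite support $P\subset\R^d$.
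We call $A\subseteq P$ \emph{heavy} if $\mu(A)\ge\eps$, and we write $\mu_A$ for $\mu$ conditioned on $A$.
A set is a weak $\eps$-net if and only if it meets the convex hull $\CH(A)$ of every heavy set~$A$.

There are too many heavy sets for a union bound.
However, the deep points of $\mu_A$ already lie in the convex hull of a small subset of $A$, and there are few small subsets.
To make this precise we use the $\eps$-net theorem~\cite{hw,kpw} in the following form.
There is an absolute constant $c$ such that, for every finitely supported distribution $\sigma$ on $\R^d$ and every $0<u\le\frac12$, some set of at most $c\frac du\log\frac1u$ points of the support meets all closed halfspaces $h$ with $\sigma(h)\ge u$.

\begin{lemma}\label{lem:rounding}
Let $0<\eta\le1$, and let $\nu$ be a finitely supported distribution on $\R^d$ such that
\[
\E_{q\sim\nu}\bigl[\td_{\mu_A}(q)\bigr]\ge\eta\qquad\text{for every heavy set } A\enspace .
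\]
Put $\ell=\ceil{\log(2/\eta)}$.
If $M\ge2\ell(cd\ell\ln|P|+1)/\eta$, then $M$ independent samples from $\nu$ form a weak $\eps$-net for $\mu$ with probability at least $\frac45$.
\end{lemma}

\begin{proof}
For $1\le i\le\ell$, let $\mathcal B_i$ be the family of all sets $B\subseteq P$ with
\[
|B|\le cdi2^i\qquad\text{and}\qquad\nu(\CH(B))\ge\frac{2^i\eta}{2\ell}\enspace .
\]
We claim that every heavy set $A$ contains a member of one of these families.
Let $D_i$ be the set of points $q$ with $\td_{\mu_A}(q)>2^{-i}$.
Then
\[
\eta\le\int_0^1\nu\bigl(\{q:\td_{\mu_A}(q)>u\}\bigr)\,du\le2^{-\ell}+\sum_{i=1}^\ell2^{-i}\nu(D_i)\enspace .
\]
As $2^{-\ell}\le\eta/2$, some $i$ satisfies $\nu(D_i)\ge2^i\eta/(2\ell)$.
Let $B\subseteq A$ be the set given by the $\eps$-net theorem for $\sigma=\mu_A$ and $u=2^{-i}$.
A point outside $\CH(B)$ lies in a closed halfspace that misses $B$, so its depth is less than $2^{-i}$.
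Hence $D_i\subseteq\CH(B)$ and $B\in\mathcal B_i$, as claimed.

It therefore suffices that the sample meets $\CH(B)$ for all $i$ and all $B\in\mathcal B_i$.
As $|\mathcal B_i|\le|P|^{cdi2^i}$, this fails with probability at most
\[
\sum_{i=1}^\ell\exp\left(cdi2^i\ln|P|-\frac{M2^i\eta}{2\ell}\right)\le\sum_{i\ge1}e^{-2^i}<\frac15\enspace .\qedhere
\]
\end{proof}

\section{Averages of few points}
\label{sec:averages}

We now construct the distribution $\nu$.
The main idea is visible for two summands.
Suppose that $q$ is the midpoint of $r$ different pairs of points of $A$.
These pairs are disjoint, and a halfspace containing $q$ contains a point from each of them, so it contains $r$ points of $A$.
Thus a sum with many representations gives a deep point.
With more summands, the representations of a sum may all share a point, and the argument breaks down.
We repair it by discarding summands until no remaining one is too likely given the sum.

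For an integer $t\ge1$, let $tP=\{x_1+\cdots+x_t : x_i\in P\}$ be the $t$-fold sumset of $P$.
Let $\nu^{(t)}$ be the distribution of the following random point: draw $t$ independent points from $\mu$, choose a non-empty subset of $\{1,\ldots,t\}$ uniformly at random, and take the average of the points with these indices.

\begin{lemma}\label{lem:averages}
Suppose that $|tP|\le K^t$ for a real number $K\geq1$, and put $\Gamma=t2^tK\eps^{-(t+1)/2}$.
Then every heavy set $A$ satisfies
\[
\E_{q\sim\nu^{(t)}}\bigl[\td_{\mu_A}(q)\bigr]\ge\frac1{4\Gamma}\enspace .
\]
\end{lemma}

\begin{proof}
Write $\sigma=\mu_A$.
Let $\sigma_j(s)$ be the probability that $j$ independent points from $\sigma$ have sum $s$, and define $\mu_j(s)$ in the same way for $\mu$.
In particular, $\sigma_0(0)=1$.
As $\eps\sigma(x)\le\mu(x)$ for every point $x$, we have
\begin{equation}\label{eq:domination}
\eps^j\sigma_j(s)\le\mu_j(s)\qquad\text{for all } j \text{ and } s\enspace .
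\end{equation}
Put $\Lambda=2K\eps^{-(t+1)/2}$.
For $j\ge1$, we call a tuple $(x_1,\ldots,x_j)\in A^j$ with sum $s$ \emph{balanced} if
\[
\sigma_{j-1}(s-x_i)\le\Lambda\eps^j\sigma_j(s)\qquad\text{for } i=1,\ldots,j\enspace .
\]
Let $X_1,\ldots,X_t$ be independent points from $\sigma$, and let $\beta_j$ be the probability that $(X_1,\ldots,X_j)$ is balanced.

First we show that balanced tuples are common.
For $I\subseteq\{1,\ldots,t\}$, let $S_I=\sum_{i\in I}X_i$ and
\[
\Phi(I)=\sigma_{|I|}(S_I)\prod_{r=1}^{|I|}(\Lambda\eps^r)\enspace .
\]
Then $\Phi(\emptyset)=1$.
For the full index set $I$, the choice of $\Lambda$ gives $\Phi(I)=(2K)^t\sigma_t(S_I)$.
This sum $S_I$ takes at most $K^t$ values, so the probability that $\sigma_t(S_I)\le(2K)^{-t}$ is at most $2^{-t}\le\frac12$.
Hence, with probability at least $\frac12$, the maximum of $\Phi$ exceeds $1$ and is attained at a non-empty set $I$.
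For such a set, the inequalities $\Phi(I\setminus\{i\})\le\Phi(I)$ for $i\in I$ say exactly that $(X_i)_{i\in I}$ is balanced.
A union bound over $I$ now yields
\begin{equation}\label{eq:common}
\sum_{j=1}^t\binom tj\beta_j\ge\frac12\enspace .
\end{equation}

Next we show that balanced tuples give depth.
Fix $1\le j\le t$ and $s\in jP$, and let $\mathcal E_s$ be the event that $(X_1,\ldots,X_j)$ is balanced and has sum $s$.
Let $h$ be a closed halfspace containing $s/j$.
If $\mathcal E_s$ occurs, then one of $X_1,\ldots,X_j$ lies in $h$, because the complement of $h$ is convex.
This point belongs to
\[
G=\{x\in A\cap h : \sigma_{j-1}(s-x)\le\Lambda\eps^j\sigma_j(s)\}\enspace .
\]
Summing over its index and its value, and using~\eqref{eq:domination}, we get
\[
\Pr[\mathcal E_s]\le j\sum_{x\in G}\sigma(x)\,\sigma_{j-1}(s-x)\le j\Lambda\eps^j\sigma_j(s)\,\sigma(h)\le t\Lambda\,\mu_j(s)\,\sigma(h)\enspace .
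\]
We take the infimum over $h$ and then sum over $s$.
This gives
\[
\beta_j\le t\Lambda\sum_s\mu_j(s)\,\td_\sigma(s/j)\enspace .
\]
Together with~\eqref{eq:common}, we conclude that
\[
\E_{q\sim\nu^{(t)}}\bigl[\td_\sigma(q)\bigr]=\frac1{2^t-1}\sum_{j=1}^t\binom tj\sum_s\mu_j(s)\,\td_\sigma(s/j)\ge\frac1{2^t\cdot2t\Lambda}=\frac1{4\Gamma}\enspace .\qedhere
\]
\end{proof}

Combining the two lemmas gives a bound for every finite point set in terms of the growth of its sumsets.

\begin{theorem}\label{thm:sumset}
Let $\mu$ be a distribution with finite support $P\subset\R^d$, let $0<\eps\le1$, and suppose that $|tP|\le K^t$ with $K\ge1$.
Put $\Gamma=t2^tK\eps^{-(t+1)/2}$.
Then $O(d\,\Gamma\log^4\Gamma)$ independent samples from $\nu^{(t)}$ form a weak $\eps$-net for $\mu$ with probability at least $\frac45$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rounding} with $\eta=1/(4\Gamma)$.
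As $\Gamma\ge2$, we have $\ell=O(\log\Gamma)$.
Furthermore $|P|\le|tP|$, so $\ln|P|\le t\log K\le\log^2\Gamma$.
\end{proof}

The construction involves no geometric computation.
Each point of the net costs $t$ samples from $\mu$ and $O(td)$ arithmetic operations.

\section{Grids and arbitrary distributions}
\label{sec:grids}

On a grid, sumsets grow only polynomially in $t$, so $K$ decreases quickly as $t$ increases.

\GridThm*

\begin{proof}
For every $t$ we have $tP\subseteq\{0,\ldots,tR\}^d$, so Theorem~\ref{thm:sumset} applies with $K=(tR+1)^{d/t}$.

For the first bound, write $a=\log(2dR)\ge1$ and $\lambda=\log(1/\eps)\ge1$.
If $\lambda\ge da$, then the whole grid is a net of size $(R+1)^d\le2^{da}\le2^{\sqrt{da\lambda}}$.
Otherwise, take $t=\ceil{\sqrt{da/\lambda}}\le2\sqrt{da/\lambda}$.
Then $t\le4dR$, so $\log(tR+1)=O(a)$ and
\[
\log\Gamma=O\left(\frac{da}t+t\lambda\right)=O\bigl(\sqrt{da\lambda}\bigr)\enspace .
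\]
The additional factor $d\log^4\Gamma$ is absorbed by this bound.

For the second bound, take $t=\ceil{\sqrt{2bd}}$.
Then $\Gamma=O_{b,d}(\eps^{-\gamma})$, where
\[
\gamma=\frac{bd}t+\frac{t+1}2<\sqrt{2bd}+1\enspace .
\]
The inequality is strict, so the logarithmic factors are absorbed as well.
\end{proof}

\TolThm*

\begin{proof}
Let $\pi$ round each coordinate of a point of $[0,1]^d$ down to a multiple of $1/R$.
The image of the distribution $\mu$ under $\pi$ lives on a scaled grid.
Let $W$ be the weak $\eps$-net that Theorem~\ref{thm:grid} provides for it.
If $C$ is convex and $\mu(C)\ge\eps$, then $\pi(C\cap[0,1]^d)$ has mass at least $\eps$ in the image.
So $W$ contains a convex combination $\sum_iw_i\pi(x_i)$ with all $x_i\in C$.
The point $\sum_iw_ix_i$ lies in $C$ and is at $\ell_\infty$-distance at most $1/R$ from it.
\end{proof}

\section{Tightness}
\label{sec:tight}

We now take a product of lifted grids of the kind used by Bhore, Browne and Zheng~\cite{bbz}.
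As in their proof, the key point is that a flat cannot both contain many grid points and lie in many of the hyperplanes.
We arrange the argument so that it withstands a small tolerance.

\TightThm*

\begin{proof}
Let $m,s\ge1$ and $n\ge2$ be integers, to be chosen later, and put $N=(m+1)n^2$.
We assume that
\begin{equation}\label{eq:parameters}
s(m+2)^2\le d\enspace ,\qquad4s(m+2)N^4\le R\enspace ,\qquad\eps\le\tfrac12N^{-s}\enspace .
\end{equation}
Let $G=\{0,\ldots,n-1\}^m\times\{0,\ldots,N-1\}\subset\R^{m+1}$, and denote its points by $(x,y)$.
Let $\mathcal H$ consist of the $n^{m+2}$ hyperplanes $y=a\cdot x+b$ with $a\in\{0,\ldots,n-1\}^m$ and $b\in\{0,\ldots,n^2-1\}$.
Each of them contains exactly $n^m$ points of $G$.
Lift $(x,y)$ to the matrix $\psi(x,y)=vv^{\mathsf T}$, where $v=(x,y,1)$.
This map is injective, and on $G$ the entries are integers between $0$ and $N^2$.
For each $H\in\mathcal H$ there is a linear functional $f_H$ with
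\[
f_H(\psi(x,y))=(a\cdot x+b-y)^2
\]
whose coefficients have absolute values summing to $(\|a\|_1+b+1)^2\le N^2$.

Let $P=\psi(G)^s$, padded with zeros to lie in $\R^d$.
Then $P\subset\{0,\ldots,R\}^d$ and $N^{-2}P\subset[0,1]^d$.
For $\mathbf H=(H_1,\ldots,H_s)\in\mathcal H^s$, the set $P_{\mathbf H}=\prod_i\psi(G\cap H_i)$ has $n^{ms}=N^{-s}|P|$ points.
Put $\theta=1/(4s(m+2)N^2)$, and call a point \emph{close} to a set $A\subseteq P$ if it is at $\ell_\infty$-distance at most $\theta$ from a point of $\CH(A)$.
As $N^2/R\le\theta$, both claims follow once we bound the size of a weak $\eps$-net $W$ with tolerance $\theta$ for $P$.

Consider a point $z$ that is close to at least one set $P_{\mathbf H}$.
Let $\mathcal H_i(z)$ be the set of $i$th entries of the tuples $\mathbf H$ for which this is the case.
Let $F_i(z)$ be the intersection of the hyperplanes in $\mathcal H_i(z)$, and let $T(z)=\prod_i\psi(G\cap F_i(z))$.

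We claim that every set $A\subseteq P$ to which $z$ is close meets $T(z)$.
Choose a random point $(\psi(p_1),\ldots,\psi(p_s))$ of $A$ whose expectation is within distance $\theta$ of $z$.
Let $H\in\mathcal H_i(z)$.
Then $\E[\psi(p_i)]$ is within distance $2\theta$ of a point at which $f_H$ vanishes, so $\E[f_H(\psi(p_i))]\le2\theta N^2$.
The value $f_H(\psi(p_i))$ is zero if $p_i\in H$ and at least $1$ otherwise.
Hence $\Pr[p_i\notin H]\le2\theta N^2$.
Each $F_i(z)$ is the intersection of at most $m+2$ members of $\mathcal H_i(z)$.
The probability that $p_i\notin F_i(z)$ for some $i$ is therefore at most $2\theta N^2s(m+2)=\frac12$, which proves the claim.

In particular, $F_i(z)$ is a non-empty flat, say of dimension $r$.
It projects bijectively onto an $r$-flat in the space of the $x$-coordinates, so it contains at most $n^r$ points of $G$.
A member of $\mathcal H$ containing $F_i(z)$ is determined by its vector $a$, and this vector is confined to an $(m-r)$-flat.
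So $|\mathcal H_i(z)|\le n^{m-r}$.
Multiplying over $i$, we obtain
\begin{equation}\label{eq:tradeoff}
|T(z)|\cdot\bigl|\{\mathbf H : z\text{ is close to }P_{\mathbf H}\}\bigr|\le n^{ms}\enspace .
\end{equation}

Now fix $\mathbf H$, and remove from $P_{\mathbf H}$ the sets $T(z)$ for all $z\in W$ that are close to $P_{\mathbf H}$.
By the claim, no point of $W$ is close to what remains.
So fewer than $\eps|P|\le\frac12n^{ms}$ points remain, and more than $\frac12n^{ms}$ points were removed.
Summing over the $n^{(m+2)s}$ tuples $\mathbf H$ and using~\eqref{eq:tradeoff}, we get
\[
|W|\ge\tfrac12\,n^{(m+2)s}\enspace .
\]

It remains to choose the parameters.
Write $\eps=R^{-u}$, so that $1\le u\le d$, and take
\[
s=\min\{\floor u,\floor{d/9}\}\enspace ,\qquad m+2=\floor{\sqrt{d/s}}\enspace ,\qquad n=\floor{R^{1/16}}\enspace .
\]
Then $s\ge1$, $m\ge1$, $n\ge3$, and the first condition in~\eqref{eq:parameters} holds.
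The second holds because $4s(m+2)(m+1)^4\le d^4\le\sqrt R$ and $n^8\le\sqrt R$.
It implies $2N\le R$, and hence $\eps\le R^{-s}\le\frac12N^{-s}$.
Finally, $s\ge u/18$, $m+2\ge\frac12\sqrt{d/s}$ and $n\ge R^{1/32}$.
As $(m+2)s\log n\ge3$, we obtain
\[
\log|W|\ge\tfrac23(m+2)s\log n=\Omega\bigl(\sqrt{du}\,\log R\bigr)=\Omega\bigl(\sqrt{d\log R\log(1/\eps)}\bigr)\enspace .\qedhere
\]
\end{proof}

For constant $\eps$, a lower bound of the same form as Matou\v{s}ek's~\cite{matousek_high} holds on the smallest grid.
It matches Theorem~\ref{thm:grid} up to a factor $O(\sqrt{\log d})$ in the exponent.

\begin{observation}\label{obs:cube}
There is a distribution on $\{0,1\}^d$ for which every weak $\frac14$-net has more than $\frac14e^{t/4}$ points, where $t=\floor{\sqrt d}$.
\end{observation}

\begin{proof}
Let each coordinate be $1$ with probability $p=\frac1{2t}$, independently.
Let $W$ have at most $\frac14e^{t/4}<2^t$ points; we may assume that they lie in $[0,1]^d$.
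Call a point \emph{sparse} if at least $d/2$ of its coordinates are zero.
Pick $t$ indices independently and uniformly, and consider the face of the cube on which these coordinates vanish.
It has mass at least $(1-p)^t\ge\frac12$.
A point that is not sparse lies in it with probability at most $2^{-t}$, so we can fix such a face in which all points of $W$ are sparse.
For each sparse $q\in W$, remove the vertices that vanish wherever $q$ does.
They have mass at most $(1-p)^{d/2}\le e^{-t/4}$, and $q$ is not a convex combination of other vertices.
The remaining vertices of the face have mass at least $\frac14$, and their convex hull misses $W$.
\end{proof}

\section{Generalized Tukey depth}
\label{sec:gtd}

We now turn to the second reading of the centerpoint theorem.
The following observation shows that $g(k,d)$ does not change if we restrict $\mu$ to a weakly dense class of distributions.
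Examples are the finitely supported distributions, the point sets in general position, and the mass distributions considered in~\cite{ps}.

\begin{observation}\label{obs:limit}
Let $\mu_1,\mu_2,\ldots$ converge weakly to $\mu$, and let $\gamma>0$.
If for each $n$ there is a multiset $Q_n$ of $k$ points with $\gtd_{\mu_n}(Q_n)\ge\gamma$, then there is a multiset $Q$ of $k$ points with $\gtd_\mu(Q)\ge\gamma$.
\end{observation}

\begin{proof}
Some closed ball has mass more than $1-\gamma$ for all $\mu_n$, and it must contain every $Q_n$.
Passing to a subsequence, we may assume that $Q_n$ converges to a multiset $Q$.
Let a closed halfspace $h$ contain $j\ge1$ points of $Q$, and let $h'$ be a translate of $h$ containing $h$ in its interior.
Then $\mu_n(h')\ge j\gamma$ for large $n$, and so $\mu(h')\ge j\gamma$ because $h'$ is closed.
Letting $h'$ decrease to $h$ gives $\mu(h)\ge j\gamma$.
\end{proof}

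A random sample from $\mu$ does not have good generalized depth, as its points may be very shallow.
We therefore first move the mass to deep points, in such a way that no halfspace gains too much.

\begin{lemma}\label{lem:push}
Let $\mu$ have finite support $P\subset\R^d$, and let $0<L\le d$.
Put $T=20d/L$ and $\delta=2^{-L-1}/(d+1)$.
Then there is a finitely supported distribution $\nu$ on $D=\{q:\td_\mu(q)\ge\delta\}$ such that $\nu(h)\le T\mu(h)$ for every closed halfspace~$h$.
\end{lemma}

\begin{proof}
The set $D$ is the intersection of all $\CH(A)$ with $A\subseteq P$ and $\mu(A)>1-\delta$.
It is thus compact and convex, and it contains a centerpoint of $\mu$.
We will find $\nu$ such that
\[
\Pr_{q\sim\nu}[q\notin\CH(A)]\le T\mu(P\setminus A)\qquad\text{for all }A\subseteq P\enspace .
\]
The lemma then follows by taking $A=P\setminus h$.
There are finitely many sets $A$, and the points of $D$ fall into finitely many classes according to the hulls $\CH(A)$ containing them.
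By the minimax theorem, it is enough to prove the following: if $A$ is any random subset of $P$ and $\alpha=\E[\mu(P\setminus A)]$, then some $q\in D$ satisfies $\Pr[q\notin\CH(A)]\le T\alpha$.

Suppose that there is no such $q$.
Then $0<T\alpha<1$, and in particular $\alpha<\frac12$.
Let $u=\ceil{1/(T\alpha)}\le2/(T\alpha)$.
Let $B_1,\ldots,B_{5d}$ be independent sets, each the intersection of $u$ independent copies of $A$, and let $C_i=\CH(B_i)$.
Every fixed $q\in D$ lies in $C_i$ with probability at most $(1-T\alpha)^u\le1/e$.

Assume that $D\cap C_1\cap\cdots\cap C_{5d}$ is non-empty, and let $q$ be its lexicographically smallest point.
Apply Helly's theorem to the sets $C_i$ together with the convex set of those points of $D$ that precede $q$.
It follows that $q$ is also the smallest point of $D\cap\bigcup_{i\in I}C_i\cap\bigcap_{i\in I}C_i=D\cap\bigcap_{i\in I}C_i$ for some set $I$ of $d$ indices.
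For fixed $I$, this smallest point is independent of the other $4d$ sets.
Therefore
\[
\Pr[D\cap C_1\cap\cdots\cap C_{5d}\ne\emptyset]\le\binom{5d}de^{-4d}\le\left(\frac5{e^3}\right)^d<4^{-d}\le2^{-L-1}\enspace .
\]
Now let $B=B_1\cap\cdots\cap B_{5d}$.
If $\mu(B)\ge(d+1)\delta=2^{-L-1}$, then a centerpoint of $\mu_B$ lies in $D$ and in all $C_i$.
Hence $\E[\mu(B)]<2^{-L-1}+2^{-L-1}=2^{-L}$.
On the other hand, Jensen's inequality and the bound $1-\alpha\ge4^{-\alpha}$ give
\[
\E[\mu(B)]=\sum_{x\in P}\mu(x)\Pr[x\in A]^{5du}\ge(1-\alpha)^{5du}\ge4^{-10d/T}=2^{-L}\enspace ,
\]
a contradiction.
\end{proof}

To pass from $\nu$ to $k$ points, we use the $\eps$-approximation theorem~\cite{lls,talagrand} in the following form.
There is an absolute constant $c'$ such that, for every finitely supported distribution $\nu$ on $\R^d$ and every $k\ge1$, some multiset $Q$ of $k$ points of the support satisfies $|h\cap Q|/k\le\nu(h)+c'\sqrt{d/k}$ for all closed halfspaces $h$.

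\DepthThm*

\begin{proof}
We start with the lower bound.
By Observation~\ref{obs:limit}, we may assume that $\mu$ has finite support.
Apply Lemma~\ref{lem:push} with $L=\min\{d,\frac14\log(k/d)\}$, and let $Q$ approximate $\nu$ as above.
As $L\le2^L$, we have
\[
T\delta\ge\frac{2^{-L}}L\ge4^{-L}\ge\sqrt{d/k}\enspace .
\]
A closed halfspace $h$ that meets $Q$ also meets $D$, so $\mu(h)\ge\delta$.
Thus
\[
\frac{|h\cap Q|}k\le T\mu(h)+c'T\delta\le(1+c')T\mu(h)\enspace ,
\]
which means that $\gtd_\mu(Q)\ge L/(20(1+c')kd)$.

For the upper bound, let $p=\frac{2\ln k}d$.
If $p\ge1$, then the claim follows from $g(k,d)\le\frac1k$.
Otherwise, consider the random vector in $\{0,1\}^d$ whose coordinates are independently $1$ with probability $p$, and let $\mu$ be its distribution conditioned on being non-zero.
As $(1-p)^d\le k^{-2}\le\frac14$, the conditioning increases probabilities by a factor of at most $\frac43$.
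Let $Q$ be a multiset of $k$ points.
We may assume that they lie in $[0,1]^d\setminus\{0\}$, since otherwise $\gtd_\mu(Q)=0$.
We distinguish two cases.

In the first case, some $q\in Q$ vanishes on a set $Z$ of at least $d/2$ coordinates.
Choose $j$ with $q_j>0$.
The halfspace $x_j-\sum_{i\in Z}x_i\ge q_j$ contains $q$.
Every vertex of the cube in this halfspace has $x_j=1$ and vanishes on $Z$.
Hence
\[
\gtd_\mu(Q)\le\tfrac43\,p(1-p)^{d/2}\le\frac{4p}{3k}\enspace .
\]
In the second case, every point of $Q$ has more than $d/2$ positive coordinates.
Then some coordinate $j$ is positive for more than $k/2$ of the points.
For small $\xi>0$, the halfspace $x_j\ge\xi$ contains all of these points and has mass at most $\frac43p$.
So $\gtd_\mu(Q)\le\frac{8p}{3k}$.
In both cases, $\gtd_\mu(Q)\le\frac{6\ln k}{kd}$.
\end{proof}

\section{Conclusion}
We determined the size of weak $\eps$-nets at polynomial precision up to a constant factor in the exponent, and the optimal generalized Tukey depth of $k\ge d^2$ points up to a constant factor.

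The main question we leave open is whether every finite point set in $\R^d$ has a weak $\eps$-net of size $O_d(\eps^{-O(\sqrt d)})$.
Our proof needs sums that coincide, and rounding creates them only at the price of a tolerance.
It does restrict what a counterexample can look like.
By Theorem~\ref{thm:grid}, integer point sets that force an exponent linear in $d$ need coordinates of size $\eps^{-\Omega(d)}$.
By Theorem~\ref{thm:tolerance}, any example forcing such an exponent must rely on distances of $\eps^{-\Omega(d)}$ times less than its diameter.

For the generalized Tukey depth, a gap of $O(\log k)$ remains when $k$ is at most about $d$.
Can a number of points that is independent of $d$ improve on $\frac1{kd+1}$ by an arbitrarily large constant factor in high dimensions?

\end{document}
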